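\documentclass[10pt,a4paper]{amsart}
\usepackage{amssymb,amsthm,amsmath,enumerate}
\newtheorem{theoremalpha}{Theorem}
\renewcommand{\thetheoremalpha}{\Alph{theoremalpha}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}
\newtheorem{fact}[lemma]{Fact}
\theoremstyle{definition}
\newtheorem{defi}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\End}{\operatorname{End}}

\begin{document}

\title[The matroid of four-belts]{Comparing parallelohedra and Dirichlet--Voronoi polytopes: the matroid of four-belts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Voronoi's conjecture predicts that every parallelohedron is the Dirichlet--Voronoi polytope of a positive definite quadratic form. Zhitomirskii proved it when there are no belts of length four. We attach a matroid to these belts and prove the conjecture, in every dimension, whenever this matroid does not have full rank or separates the two pairs of facets of each such belt. We also show that, for every parallelohedron, the obstruction to the conjecture is an infinitesimal projective deformation of its facet vectors. The general conjecture remains open.
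\end{abstract}

\maketitle

\section{Introduction}

A \emph{parallelohedron} is a convex polytope whose translates tile a real vector space. The basic examples are the Dirichlet--Voronoi polytopes of a lattice with respect to positive definite quadratic forms, whose normal fans are classified by the 2nd Voronoi decomposition. Voronoi \cite{Vor} conjectured that there are no other examples. We call a parallelohedron \emph{Voronoi} if it arises in this way.

The facets of a parallelohedron are arranged in \emph{belts} of length four or six, and the belts of length four are the source of the difficulty. The conjecture is known in the following cases, among others:
\begin{enumerate}[(i)]
\item there are no $4$-belts (Zhitomirskii \cite{Zhi}, extending \cite{Vor});
\item no dual $3$-cell is a prism or a cube (Ordine \cite{Ord});
\item the polytope is a zonotope (Erdahl \cite{Erd});
\item the polytope is the sum of a Voronoi parallelohedron and a segment (Magazinov \cite{Mag});
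\item the dimension is at most five (Delone \cite{Del}, Garber \cite{Gar}).
\end{enumerate}
Garber--Gavrilyuk--Magazinov \cite{GGM} deduce the conjecture from a homological condition on the surface obtained by cutting the boundary of the polytope along its $4$-belts. They also report that Venkov had settled the case of a single $4$-belt.

Case (iii) corresponds to the matroidal cones, which Melo--Viviani \cite{MV} identified as the cones shared by the perfect and the 2nd Voronoi decompositions, by splitting regular matroids into sums. The aim of this paper is to use a matroid and its splitting for parallelohedra that need not be zonotopes.

Given a parallelohedron $P$, choose one normal for each pair of opposite facets lying in some $4$-belt, and let $M_4(P)$ be the vector matroid of these normals. Our main result is the following (see Corollary \ref{C:rank} and Section \ref{S:matroid}).

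\begin{theoremalpha}\label{T:A}
A parallelohedron $P$ of dimension $d$ is Voronoi in each of the following cases:
\begin{enumerate}[(i)]
\item $M_4(P)$ has rank smaller than $d$;
\item the two pairs of facets of each $4$-belt lie in different connected components of $M_4(P)$.
\end{enumerate}
\end{theoremalpha}

For instance, $P$ is Voronoi if at most $d$ pairs of facets lie in $4$-belts, hence if there are at most $d/2$ such belts. Condition (ii), however, puts no bound on the number of $4$-belts, and it does not force $P$ to split. It allows indecomposable tilings whose dual cells include both pyramids and products of two simplices of arbitrarily large dimension (Example \ref{E:coupling}).

The proof of (ii) has three parts. First, Voronoi's method of canonical scalings gives one partial scaling for each component of $M_4(P)$. Their discrepancy divides the facets whose normals involve several components into \emph{types}. Next, we use the central symmetry of the tiling to show that, if there are two types, then the facets of each type form a hypersurface without boundary. Finally, we show that two such hypersurfaces must meet. This step uses the signature of the Hessian of the volume in the way that the Hodge index theorem is used on an algebraic surface.

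The same symmetry argument gives a criterion valid for all parallelohedra. Let $T$ be the set of facet vectors of $P$ in the ambient space $V$. Each $6$-belt gives three collinear points of $\mathbb P(V)$. An \emph{infinitesimal deformation} of $T$ is a first order motion of the points $[t]$, $t\in T$, that keeps these triples collinear. It is \emph{trivial} if it is induced by a projective transformation (see Section \ref{S:deform}).

\begin{theoremalpha}\label{T:B}
Every parallelohedron $P$ determines an infinitesimal deformation of $T$, unique up to trivial ones, which is trivial if and only if $P$ is Voronoi. In particular, $P$ is Voronoi if $T$ has no non-trivial infinitesimal deformation.
\end{theoremalpha}

These results fall short of Voronoi's conjecture. We prove no new dimension, and we do not claim that Theorem \ref{T:A} contains cases (ii)--(v) above. It says nothing when $M_4(P)$ has rank $d$ and some $4$-belt lies inside one component.

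Section \ref{S:prelim} recalls the local structure of the tiling and establishes our two global tools. Section \ref{S:direction} constructs the partial scalings. Theorem \ref{T:A} is completed in Section \ref{S:matroid}, and Theorem \ref{T:B} is proved in Section \ref{S:deform}.

\section{Parallelohedra and their dual complex}\label{S:prelim}

The conjecture is elementary in the plane, so we assume $d=\dim V\geq 3$. By \cite{Min, Ven, McM}, we may suppose that $P=-P$ and that the translates of $P$ by a lattice $\Lambda$ tile $V$ face to face. A \emph{facet vector} is a vector $t\in\Lambda$ such that $F_t:=P\cap(P+t)$ is a facet of $P$. This facet is symmetric about $t/2$. We let $n_t\in V^*$ be the linear form equal to $1$ on $F_t$. Faces of codimension two are called \emph{ridges}, and $u,v\in T$ are \emph{neighbours} if $F_u\cap F_v$ is a ridge.

\subsection{Belts and scalings}

The dual blocks of the faces of the tiling form a regular cell decomposition of $V$, the \emph{dual complex}. It is invariant under $\Lambda$ and under $-1$. Its vertices are the points of $\Lambda$, and its edges join $\lambda$ to $\lambda+t$ for $t\in T$. The \emph{belt} of a ridge $G$ is the set of $t\in T$ such that $F_t$ is parallel to $G$.

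\begin{fact}[Minkowski, Venkov, McMullen, Delone]\label{F:local}
\noindent
\begin{enumerate}[(i)]
\item The projection of $P$ along a ridge $G$ is a parallelogram or a hexagon. In the first case the belt is $\{\pm s,\pm t\}$, the dual cell of $G$ is a parallelogram with edge vectors $s,t$, and $n_s(t)=n_t(s)=0$. In the second case the belt is $\{\pm a,\pm b,\pm c\}$ with $a+b+c=0$, the dual cell is a triangle with these edge vectors, and $F_a,F_b,F_c$ project to alternate sides of the hexagon.
\item A dual $3$-cell is a tetrahedron, a centrally symmetric octahedron, a pyramid over a parallelogram, a triangular prism or a parallelepiped.
\end{enumerate}
\end{fact}

See \cite{Ven, McM} for (i) and \cite{Del, Ord} for (ii). In a $6$-belt we have
\begin{equation}\label{E:oblique}
n_a(b)\neq 0,
\end{equation}
since otherwise the centre $(a+b)/2$ of $F_{-c}$ would lie in $F_a$. Moreover, a $6$-belt $B$ carries an even function $\alpha=\alpha^B\colon B\to\R_{>0}$, unique up to a factor, such that
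$$\alpha_an_a+\alpha_bn_b+\alpha_cn_c=0.$$
If $u,v\in B$ are neighbours, the \emph{gain} from $u$ to $v$ is $\alpha_v/\alpha_u$.

\begin{defi}
A {\bf scaling} of a subset $S=-S$ of $T$ is an even function $\sigma\colon S\to\R_{>0}$ such that $\sigma/\alpha^B$ is constant on $B\cap S$ for every $6$-belt $B$.
\end{defi}

The next lemma is due to Zhitomirskii for tetrahedra and octahedra, and to \cite[Sec. 3]{GGM} for pyramids.

\begin{lemma}\label{L:three}
Let $D$ be a dual $3$-cell which is a tetrahedron, an octahedron or a pyramid.
\begin{enumerate}[(i)]
\item $D$ has six pairs of edge vectors, and its triangles give four $6$-belts. Each pair shares one of these belts with exactly four of the other five pairs.
\item There is an even positive function on the edge vectors of $D$ which is proportional to $\alpha^B$ on each of these four belts $B$.
\end{enumerate}
In particular, if all the ridges of $P$ through a face $H$ of codimension three have $6$-belts, then the product of the gains around $H$ is $1$.
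\end{lemma}
\begin{proof}
Translate to $0$ a vertex of $D$ lying only on triangles. Let $u_1,\dots,u_m$ be the adjacent vertices in cyclic order. They form a triangle or a parallelogram, and (i) follows by inspection.

The normals of the vectors $u_{i+1}-u_i$ span a plane $\Pi\subset V^*$. Choose successively positive multiples $\nu_i$ of $n_{u_i}$, for $1\leq i\leq m+1$, such that $\nu_{i+1}-\nu_i$ is a positive multiple of $n_{u_{i+1}-u_i}$. The $\nu_i$ are congruent modulo $\Pi$ and span a space of dimension three, so $\nu_{m+1}=\nu_1$. Thus the differences $\nu_{i+1}-\nu_i$ sum to zero. For $m=3$ this is the relation of the fourth belt. For $m=4$ it says that opposite sides of the parallelogram receive the same factor. This proves (ii).

The last assertion follows because every vertex of a prism or a parallelepiped lies on a parallelogram.
\end{proof}

\subsection{Cocycles and the central symmetry}

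By a \emph{cochain} we mean a $\Lambda$-invariant cellular cochain of the dual complex, with values in a real vector space. Cochains compute the cohomology of the torus $V/\Lambda$. A cochain is \emph{even} or \emph{odd} according as $-1$ acts on it by $+1$ or $-1$. A $1$-cochain is a function $f$ on $T$ with $f(-t)=-f(t)$. Hence \emph{all $1$-cochains are odd}.

For an alternating bilinear form $\beta$ on $V$ and an oriented $2$-cell $\Gamma$ with successive vertices $\lambda_i$, put
$$c_\beta(\Gamma):=\tfrac12\sum_i\beta(\lambda_i,\lambda_{i+1}).$$
This is an even $2$-cocycle.

\begin{lemma}\label{L:parity}
\noindent
\begin{enumerate}[(i)]
\item Every $1$-cocycle is the restriction to $T$ of a linear map on $V$.
\item Every even real $2$-cocycle equals $c_\beta$ for a unique $\beta$.
\item Every odd $2$-cocycle is a coboundary.
\end{enumerate}
\end{lemma}
\begin{proof}
Since $V$ is simply connected, a $1$-cocycle integrates to a function on $\Lambda$ vanishing at $0$. This function is additive by invariance, which gives (i).

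If $c_\beta=0$, then $\sum\beta(\lambda_i,\lambda_{i+1})$ vanishes along every closed edge path. The path $0,s,s+t,t$ gives $\beta(s,t)=0$ for all $s,t\in T$, so $\beta=0$. Coboundaries of $1$-cochains are odd, so the $c_\beta$ inject into $H^2(V/\Lambda,\R)$. Both spaces have dimension $\binom d2$. Therefore every real $2$-cocycle is the sum of some $c_\beta$ and a coboundary, and these are its even and its odd part.
\end{proof}

We include a short proof of the classical criterion of \cite{Vor} (see also \cite{DG}).

\begin{cor}[Voronoi]\label{C:scaling}
$P$ is Voronoi if and only if $T$ has a scaling.
\end{cor}
\begin{proof}
If $P$ is Voronoi for $Q\colon V\to V^*$, then $Qt=\sigma_tn_t$ defines a scaling.

Conversely, let $\sigma$ be a scaling. Then $t\mapsto\sigma_tn_t$ is a $1$-cocycle, so it extends to a linear map $Q$. Since $F_t$ has centroid $t/2$, the divergence theorem gives constants $a_t>0$ with $y=\sum_t a_tn_t(y)\,t$ for all $y\in V$. Hence
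$$\langle Qy,z\rangle=\sum_ta_t\sigma_tn_t(y)n_t(z)$$
is symmetric and positive definite. Each $F_t$ lies in the $Q$-bisector of $0$ and $t$. So $P$ contains the Dirichlet--Voronoi polytope of $Q$, and the two have the same volume.
\end{proof}

\subsection{The Hessian of the volume}

Let $\Phi$ be the Hessian at $h=\mathbf 1:=(1,\dots,1)$ of the function
$$\R^T\ni h\longmapsto\vol\{y\in V\,:\,n_t(y)\leq h_t\text{ for all }t\in T\}.$$
The following holds for every convex polytope, simple or not (see \cite[Thm. 2.4 and Appendix]{Izm}).

\begin{fact}[Minkowski, Bol, Izmestiev]\label{F:Hessian}
The form $\Phi$ has exactly one positive eigenvalue, and $\Phi(\mathbf 1,\mathbf 1)>0$. Its kernel consists of the vectors $(n_t(y))_{t\in T}$ with $y\in V$.
\end{fact}

\begin{defi}
A subset $C=-C$ of $T$ is {\bf closed} if it meets no $4$-belt, and meets no $6$-belt in exactly one pair.
\end{defi}

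\begin{prop}\label{P:meet}
Let $C$ and $C'$ be non-empty closed sets, each of which has a scaling. Then some belt meets both $C$ and $C'$.
\end{prop}
\begin{proof}
Fix a Euclidean structure and, for the moment, measure support numbers with unit normals. For $s\neq t$, the mixed derivative of the volume is $\vol(F_s\cap F_t)/\sin\theta_{st}$ if $s,t$ are neighbours, and zero otherwise. Here $\theta_{st}$ is the angle between the normals. The pure second derivative is $-\sum_s\vol(F_s\cap F_t)\cot\theta_{st}$, summed over the neighbours of $t$.

Thus $\Phi$ is a sum over the ridges $G$ of $\vol(G)$ times a form depending only on the two normals at $G$. The ridges of one belt are congruent, because the facets are centrally symmetric. Applying the same formulas to polygons, we obtain
$$\Phi=\sum_Bw_B\Phi_B,\qquad w_B>0,$$
where $B$ runs over the belts and $\Phi_B$ is the Hessian of the area of the polygon of $B$.

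Let $B$ be a $6$-belt, let $h$ be even and close to $\mathbf 1$, and put $\ell_t=\alpha_th_t$. In suitable coordinates the hexagon is given by $|y_1|\leq\ell_a$, $|y_2|\leq\ell_b$, $|y_1+y_2|\leq\ell_c$. Its area is
\begin{equation}\label{E:area}
2(\ell_a\ell_b+\ell_b\ell_c+\ell_c\ell_a)-\ell_a^2-\ell_b^2-\ell_c^2.
\end{equation}

Let $\sigma$ be a scaling of $C$, and define $\phi\in\R^T$ by $\phi_t=1/\sigma_t$ on $C$ and $\phi_t=0$ elsewhere. Then $\phi$ vanishes on all $4$-belts. On a $6$-belt, $(\alpha_t\phi_t)$ is proportional to a permutation of $(0,0,0)$, $(1,1,0)$ or $(1,1,1)$. The values of \eqref{E:area} at these points are $0$, $0$ and $3$. Hence $\Phi_B(\phi,\phi)\geq0$ for every $B$. Define $\phi'$ from $C'$ in the same way.

Suppose that no belt meets both sets. Then $\phi$ and $\phi'$ span a plane of even vectors on which $\Phi\geq0$. This plane contains a vector $\psi\neq0$ with $\Phi(\mathbf 1,\psi)=0$. By Fact \ref{F:Hessian}, $\psi$ lies in the kernel of $\Phi$. But the kernel consists of odd vectors, a contradiction.
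\end{proof}

\section{Scaling along a direction}\label{S:direction}

For $0\neq x\in V$ put $T_x:=\{t\in T:n_t(x)\neq0\}$. We call $x$ \emph{cornerless} if no $4$-belt is contained in $T_x$. In that case we let $\widehat T_x$ be the set of $u\in T$ for which there is no $4$-belt $\{\pm u,\pm t\}$ with $t\in T_x$. It contains $T_x$, as well as every facet vector lying in no $4$-belt.

\begin{prop}\label{P:direction}
If $x$ is cornerless, then $\widehat T_x$ has a scaling.
\end{prop}
\begin{proof}
Call $t$ \emph{upper} if $n_t(x)>0$. By convexity, the upper facets of a belt are consecutive. So are the upper facets in the cycle of facets around a face of codimension three. If $u\in\widehat T_x$ has an upper neighbour, their common belt has length six.

\underline{The set $T_x$}. Projected along $x$, the upper facets subdivide a convex polytope. Any two adjacent cells have a gain. By Lemma \ref{L:three}, the gains multiply to $1$ around each interior face of codimension two of this subdivision. Since the interior of the polytope is simply connected, the gains are the ratios of a positive function $\sigma$ on the upper facet vectors. Extend $\sigma$ evenly. As the upper facets of a belt are consecutive, $\sigma$ is a scaling of $T_x$.

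\underline{The extension}. Let $u\in\widehat T_x\setminus T_x$, so that $F_u$ is parallel to $x$. For an upper neighbour $v$ of $u$, define $\sigma_u$ as $\sigma_v$ times the gain from $v$ to $u$. We check that this does not depend on $v$.

The ridges $F_u\cap F_v$ with $v$ upper subdivide the projection of $F_u$ along $x$. So such neighbours exist, and it suffices to compare $v$ and $v'$ whose ridges meet in a face $H$ of codimension three. The cycle around $H$ is $u,v,\dots,v'$. Since $v,v'$ are upper and $u$ is not, all its members other than $u$ are upper. Hence all the ridges through $H$ have $6$-belts, and Lemma \ref{L:three} shows that $v$ and $v'$ give the same value.

The vector $v-u$ is an upper neighbour of $-u$ in the same belt, so $\sigma_{-u}=\sigma_u$. A $6$-belt that meets $T_x$ and contains $u$ also contains an upper neighbour of $u$. Thus $\sigma$ satisfies the scaling condition on every $6$-belt meeting $T_x$.

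\underline{The remaining belts}. Let $u,u'\in\widehat T_x$ be neighbours in a $6$-belt disjoint from $T_x$. The ridge $G=F_u\cap F_{u'}$ is parallel to $x$. Choose a facet $H$ of $G$ whose outer normal in $G$ is positive on $x$. The cycle around $H$ is $u,v,\dots,v',u'$, possibly with $v=v'$. Both $F_v$ and $F_{v'}$ cut out $H$ on $G$, so $v$ and $v'$ are upper, and so is everything between them. Again all the ridges through $H$ have $6$-belts. By Lemma \ref{L:three}, $\sigma_{u'}/\sigma_u$ is the gain from $u$ to $u'$.
\end{proof}

\begin{cor}\label{C:rank}
If $M_4(P)$ has rank smaller than $d$, then $P$ is Voronoi.
\end{cor}
\begin{proof}
Take $x\neq0$ parallel to all the facets lying in $4$-belts. Then $x$ is cornerless and $\widehat T_x=T$, so Corollary \ref{C:scaling} applies.
\end{proof}

\section{The components of the matroid $M_4(P)$}\label{S:matroid}

The aim of this section is to prove Theorem \ref{T:A}(ii). We assume its hypothesis and, by Corollary \ref{C:rank}, that $M_4(P)$ has rank $d$. The spans of the connected components then give a decomposition
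$$V^*=U_1\oplus\dots\oplus U_k.$$
Write $n_t=\sum_in_t^i$ accordingly, and put $T_i:=\{t\in T:n_t^i\neq0\}$. Call $t$ \emph{pure} if it lies in exactly one $T_i$, and \emph{mixed} otherwise. By construction, mixed vectors lie in no $4$-belt.

\subsection{The type of a mixed vector}

Choose a general vector $x_i$ annihilated by the $U_j$ with $j\neq i$. Then $T_{x_i}=T_i$, and $x_i$ is cornerless by hypothesis. Let $\sigma^i$ be a scaling of $\widehat T_{x_i}$, as given by Proposition \ref{P:direction}. It is defined on $T_i$ and on all mixed vectors.

The function equal to $\sigma_t^in_t^i$ on $T_i$ and to zero elsewhere is a $1$-cocycle. By Lemma \ref{L:parity}(i), it extends to a linear map $N_i\colon V\to U_i$.

If all the vectors of a $6$-belt are pure, then they lie in a single $T_i$, because their normals are linearly dependent. So if there are no mixed vectors, the $\sigma^i$ together form a scaling of $T$ and we are done. Assume from now on that mixed vectors exist.

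\begin{defi}
The {\bf type} of a mixed vector $u$ is the point $[1/\sigma_u^1:\dots:1/\sigma_u^k]$ of projective space. We denote by $C_r$ the set of mixed vectors of type $r$.
\end{defi}

\begin{lemma}\label{L:types}
\noindent
\begin{enumerate}[(i)]
\item Two mixed vectors in a common belt have the same type.
\item The map $N:=\sum_iN_i\colon V\to V^*$ is invertible, and every mixed vector together with its neighbours spans $V$.
\item If only one type occurs, then $P$ is Voronoi.
\end{enumerate}
\end{lemma}
\begin{proof}
For mixed $u,u'$ in a common belt, $\sigma_{u'}^i/\sigma_u^i=\alpha_{u'}/\alpha_u$ does not depend on $i$. This is (i).

Let $u$ be mixed and put $r_i=1/\sigma_u^i$. If $v$ lies in a belt with $u$, then $r_i\sigma_v^i=\alpha_v/\alpha_u$ whenever $v\in T_i$. Hence
$$\sum_ir_iN_iv=\frac{\alpha_v}{\alpha_u}\,n_v.$$
The normals of $u$ and its neighbours span $V^*$, because $F_u$ is bounded. So $\sum_i r_iN_i$ maps the span of these vectors onto $V^*$, which gives (ii).

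If all mixed vectors have type $[r_1:\dots:r_k]$, with $r_i>0$, then $\sigma_t:=r_i\sigma_t^i$ for $t\in T_i$ is well defined on $T$. The function $t\mapsto\sigma_tn_t=\sum_ir_iN_it$ is linear, so $\sigma$ is a scaling. Now (iii) follows from Corollary \ref{C:scaling}.
\end{proof}

Put $V_i:=N^{-1}(U_i)$, and write $y=\sum_iy_i$ for the decomposition of $y\in V=\bigoplus V_i$. For $t\in T$ we have $t_i\neq0$ if and only if $t\in T_i$. If $t$ is pure, then $Nt$ is a positive multiple of $n_t$.

Let $u$ be mixed. With each neighbour $v$ of $u$, the vector $u-v$ is also a neighbour. Call $v$ \emph{exceptional} if both $v$ and $u-v$ are pure. In that case $v$ and $u-v$ are the two non-zero components of $u$. So $u$ has at most two exceptional neighbours. They cut out opposite, hence disjoint, facets of $F_u$.

\begin{lemma}\label{L:cell}
All the mixed edge vectors of a dual $3$-cell $D$ have the same type.
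\end{lemma}
\begin{proof}
Let $[0,u]$ be an edge of $D$ with $u$ mixed. The two $2$-faces of $D$ through it are triangles $(0,u,v)$ and $(0,u,v')$, so $D$ is as in Lemma \ref{L:three}. The ridges $F_u\cap F_v$ and $F_u\cap F_{v'}$ meet, so $v$ and $v'$ are not both exceptional. Hence one of the two triangles has a second mixed edge vector $w$.

By Lemma \ref{L:three}(i), every edge vector of $D$ shares a belt with $u$ or with $w$. We conclude by Lemma \ref{L:types}(i).
\end{proof}

\subsection{There is only one type}

\begin{prop}\label{P:closed}
If at least two types occur, then $C_r$ is closed for every type $r$.
\end{prop}
\begin{proof}
Suppose that a $6$-belt meets $C_r$ in exactly one pair. By Lemma \ref{L:types}(i), its other two pairs $\pm a,\pm b$ are pure. As $a+b$ or $a-b$ is mixed, we have $a\in V_i$ and $b\in V_j$ with $i\neq j$. Consider the alternating form
$$\beta(y,z):=\langle Ny_i,z_j\rangle-\langle Nz_i,y_j\rangle.$$
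By \eqref{E:oblique}, $\beta(a,b)=\langle Na,b\rangle\neq0$.

The cocycle $c_\beta$ vanishes on every $2$-cell with only pure edge vectors. Indeed, the edge vectors of such a triangle lie in a single $V_l$, on which $\beta$ is zero. For a parallelogram with edge vectors $s,t$, each term of $\beta(s,t)$ is a multiple of $n_s(t)$ or of $n_t(s)$, and these vanish.

Define an even $2$-cochain $c$ by
$$c(\Gamma):=\begin{cases}c_\beta(\Gamma)&\text{if $\Gamma$ has an edge vector in }C_r,\\0&\text{otherwise.}\end{cases}$$
If a $3$-cell has an edge vector in $C_r$, then $c=c_\beta$ on all its faces, by Lemma \ref{L:cell} and the previous paragraph. On the faces of any other $3$-cell, $c=0$. Hence $c$ is a cocycle. By Lemma \ref{L:parity}(ii), $c=c_\gamma$ for an alternating form $\gamma$ on $V$.

Let $r'\neq r$ be another type, and let $u\in C_{r'}$. No triangle $(0,u,v)$ has an edge vector in $C_r$, so $\gamma(u,v)=0$ for every neighbour $v$ of $u$. By Lemma \ref{L:types}(ii), $u\in\ker\gamma$. Thus $C_{r'}\subset\ker\gamma$.

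Now fix $u\in C_{r'}$. If $v$ is a non-exceptional neighbour of $u$, then $v$ or $u-v$ lies in $C_{r'}$, so $v\in\ker\gamma$. The exceptional neighbours span at most one dimension modulo $u$. So $\ker\gamma$ has codimension at most one. Since $\gamma$ is alternating, $\gamma=0$ and $c=0$. But $c$ takes the value $\pm\frac12\beta(a,b)\neq0$ on the triangles of the belt we started with, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:A}(ii)]
Suppose that two types $r\neq r'$ occur. The sets $C_r$ and $C_{r'}$ are closed by Proposition \ref{P:closed}, and $\sigma^1$ restricts to a scaling of each. By Proposition \ref{P:meet}, some belt meets both, which contradicts Lemma \ref{L:types}(i). So there is only one type, and $P$ is Voronoi by Lemma \ref{L:types}(iii).
\end{proof}

The following example shows what kind of tilings the hypothesis allows.

\begin{example}\label{E:coupling}
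Let $Q_1,Q_2$ be positive definite forms on lattices in spaces $W_1,W_2$ of dimensions $d_1,d_2\geq3$, whose Delone subdivisions are triangulations. Let $0\neq\xi\in W_1^*$ be constant on a facet $R$ of a Delone simplex, and let $0\neq\eta\in W_2^*$. For small $\epsilon>0$, consider
$$Q(y_1,y_2):=Q_1(y_1)+Q_2(y_2)+\epsilon\,\xi(y_1)\eta(y_2).$$
Its Delone subdivision refines the subdivision into products of simplices. A parallelogram with vertices in such a product is a product of two edges. So every $4$-belt has one pair in $W_1$ and one in $W_2$, and condition (ii) of Theorem \ref{T:A} holds.

The products of $R$ with the simplices of $Q_2$ remain Delone cells, because $\xi\eta$ is affine on them. On the other hand, take a Delone triangle having an edge in $R$ and on which $\xi$ is not constant, and a Delone edge on which $\eta$ is not constant. Their product is cut into a tetrahedron and a pyramid. The triangles of this pyramid link the facet vectors in $W_1$ to those in $W_2$, so the Dirichlet--Voronoi polytope of $Q$ is not a product.
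\end{example}

\section{Projective deformations of the facet vectors}\label{S:deform}

In this section $P$ is an arbitrary parallelohedron.

\begin{defi}
An {\bf infinitesimal deformation} of $T$ is an odd map $T\to V$, $t\mapsto\dot t$, such that $\dot a+\dot b+\dot c\in\R a+\R b$ for every $6$-belt $\{\pm a,\pm b,\pm c\}$ with $a+b+c=0$. It is {\bf trivial} if there is $A\in\End(V)$ with $\dot t-At\in\R t$ for all $t\in T$.
\end{defi}

\begin{proof}[Proof of Theorem \ref{T:B}]
Define a $V$-valued $2$-cochain $e$ as follows. It vanishes on parallelograms. On an oriented triangle with successive edge vectors $a,b,c$, its value is
$$(\log\alpha_a)\,a+(\log\alpha_b)\,b+(\log\alpha_c)\,c.$$
Since $a+b+c=0$, this does not depend on the normalization of $\alpha$. The cochain $e$ is odd.

We check that $e$ is a cocycle. On the boundary of a tetrahedron, an octahedron or a pyramid, it is the coboundary of $t\mapsto(\log\sigma_t)\,t$, with $\sigma$ as in Lemma \ref{L:three}(ii). The two triangles of a prism are translates with opposite orientations, so their contributions cancel. A parallelepiped has no triangles.

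By Lemma \ref{L:parity}(iii), $e$ is the coboundary of a $1$-cochain $t\mapsto\dot t$. By Lemma \ref{L:parity}(i), this cochain is unique up to $\End(V)$. It satisfies
\begin{equation}\label{E:deform}
\dot a+\dot b+\dot c=(\log\alpha_a)\,a+(\log\alpha_b)\,b+(\log\alpha_c)\,c,
\end{equation}
so it is an infinitesimal deformation of $T$.

If $P$ is Voronoi with scaling $\sigma$, we may take $\dot t=(\log\sigma_t)\,t$, which is trivial. Conversely, suppose that $\dot t=At+\mu_tt$ for all $t$. The function $\mu$ is even. The only linear relation among $a,b,c$ is $a+b+c=0$, so \eqref{E:deform} shows that $\mu-\log\alpha$ is constant on each $6$-belt. Hence $\exp\mu$ is a scaling of $T$, and $P$ is Voronoi by Corollary \ref{C:scaling}.
\end{proof}

\end{document}
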